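\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{On Fano manifolds with strictly nef exterior powers of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\maketitle

\begin{abstract}
We show that a strictly nef exterior power of the tangent bundle need not be ample, even on a Fano manifold of Picard number one.
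\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\indent

All varieties in this paper are defined over $\CC$.

Our subject is whether the ampleness of the bundles $\bigwedge^r T_X$ on a projective manifold $X$ can be tested on curves. The relevant notion is the following.

\begin{defn}
A line bundle on a projective variety is \textit{strictly nef} if its degree on every irreducible curve is positive. A vector bundle $\cE$ is \textit{strictly nef} if the tautological line bundle on $\PP(\cE)$ is so.
\end{defn}

For arbitrary bundles this is weaker than ampleness, by an example of Mumford.

\begin{thm}\textbf{\textup{\cite[Chap.~I, \S 10]{Ha70}}}\label{Mumford}
There are a smooth projective ruled surface $S$ and a strictly nef line bundle $L$ on $S$ with $L^2=0$.
\end{thm}

Fulton \cite{Fulton} found the same phenomenon for a vector bundle of rank two on $\PP^2$. The bundles built from $T_X$ have behaved better so far. Campana and Peternell conjectured that $-K_X=\bigwedge^{\dim X}T_X$ is ample as soon as it is strictly nef \cite[Problem 11.4]{CP}, and there are the following results of Maeda, Serrano and Li--Ou--Yang.

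\begin{thm}\label{known}
Let $X$ be a projective manifold of dimension $n$ such that $\bigwedge^r T_X$ is strictly nef, where $1\le r\le n$. Then $\bigwedge^r T_X$ is ample in each of the following cases.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item \textup{\cite{Maeda}, \cite{Serrano}} $r=n\le 3$.
\item \textup{\cite{LOY}} $r=1$. In this case $X\cong\PP^n$.
\item \textup{\cite{LOY}, \cite{CS}} $r=2<n$. In this case $X$ is $\PP^n$ or a quadric.
\end{enumerate}
\end{thm}

For general $r$, Li, Ou and Yang proved that $X$ is rationally connected and conjectured that it is Fano. For $r<n$ this has been confirmed by Gachet ($r=3,4,n-1$) and by Watanabe (all $r<n$).

\begin{thm}\textbf{\textup{\cite{LOY}, \cite{Gachet}, \cite{Watanabe}}}\label{Fano}
Let $X$ be a projective manifold such that $\bigwedge^r T_X$ is strictly nef for some $1\le r<\dim X$. Then $X$ is Fano.
\end{thm}

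So the determinant of $\bigwedge^r T_X$ is ample. This leaves the problem whether the bundle itself is ample, that is, whether Theorem \ref{known} and the conjecture of Campana and Peternell are instances of one statement valid for all $r$. To our knowledge this was undecided. We answer it in the negative.\\

\noindent
\textbf{Main Theorem (=Theorem \ref{main}).} {\itshape Fix an integer $p\ge5$. For every sufficiently large $n$ there is a Fano manifold $X$ of dimension $n$ with $\Pic(X)\cong\ZZ$ such that $\bigwedge^{n-p}T_X$ is strictly nef but not ample.}\\

Taking $p=5$, we see that strict nefness of $\bigwedge^rT_X$ fails to imply ampleness for all but finitely many $r$. Our method says nothing about $n-4\le r\le n$, and in particular nothing about the original conjecture.

We prove more. Given \emph{any} line bundle $L$ on \emph{any} projective manifold $S$, we find a Fano manifold $X\supset S$ such that $\bigwedge^{n-p}T_X$ is nef, strictly nef or ample exactly when $L$ is (Theorem \ref{universal}).

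The paper is organized as follows. In \S 1 we consider certain finite morphisms $X\to\PP^N$, and show that the positivity of a twist of $\Omega^p_X$ is decided on the locus where the differential has a kernel of dimension at least $p$. In \S 2 we construct Fano weighted complete intersections for which this locus is a prescribed manifold $S$. This is possible because, when the index is kept fixed, one more equation raises the dimension of $X$ by $4$ and the expected codimension of the locus by $p$. For $p\ge5$ the locus is therefore eventually empty, apart from what we force into it. In \S 3 we deduce the Main Theorem and some further consequences.\\

\noindent
\textit{Notation and Convention.}

\noindent
(i) A projective manifold is a smooth connected projective variety of positive dimension. Curves are irreducible and reduced.

\noindent
(ii) We often write line bundles additively. A line bundle $H$ on $X$ and its pull-back to a projective bundle over $X$ are denoted by the same letter.

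\noindent
(iii) $\PP(\cE)$ is the bundle of one-dimensional quotients of $\cE$.

\noindent
(iv) In the space of $a\times b$ matrices, those of rank at most $\rho\le\min(a,b)$ form a subvariety of codimension $(a-\rho)(b-\rho)$. We use this without further mention.\\

Quotients, extensions, tensor products and exterior powers of nef vector bundles are nef, and the tensor product of a nef bundle with an ample one is ample. For these and other basic facts on positivity, see \cite[Chap.~6]{Laz}.

\section{Proof of the comparison criterion}

\indent

Put $P:=\PP^N$, and let $Y$ be the total space of the vector bundle $\cO_P(4)^{\oplus k}$. Throughout this section, $X\subset Y$ is a projective manifold and $\pi:X\to P$ is the projection. Being proper and affine, $\pi$ is finite, so $H:=\pi^*\cO_P(1)$ is ample. Let $\cG:=\Omega_{X/P}$ be the sheaf of relative differentials. We fix an integer $p\ge1$ and make the following assumption.

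\begin{itemize}
\item[$(*)$] The set $S:=\{x\in X\mid \dim \cG\otimes\CC(x)\ge p\}$, with its reduced structure, is a projective manifold, and $\cG|_S$ is locally free of rank $p$.
\end{itemize}

Define
\[
\cE:=\Omega_X^p\otimes\cO_X((4p-1)H),\qquad
L:=\det(\cG|_S)\otimes\cO_S((4p-1)H).
\]
Let $q:\PP(\cE)\to X$ be the projection and $\xi$ the tautological class. The surjection $\Omega^1_X\to\cG$ induces a surjection $\cE|_S\to L$. It corresponds to a closed embedding $\sigma:S\to\PP(\cE)$ over $X$ with $\sigma^*\xi=L$.

\begin{lem}\label{map}
There are a nef vector bundle $\cF$ on $X$ and a homomorphism
\[
\varphi:q^*\cF\longrightarrow\cO_{\PP(\cE)}(\xi-H)
\]
which is surjective at every point outside $\sigma(S)$.
\end{lem}

\begin{proof}
The bundle $\Omega^1_P(2)$ is globally generated. From the exact sequence
\[
0\to\pi^*\Omega^1_P\to\Omega^1_Y|_X\to\cO_X(-4H)^{\oplus k}\to0
\]
we see that $\Omega^1_Y|_X(4H)$ is nef, and hence so is its quotient $\Omega^1_X(4H)$. Therefore
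\[
\cF:=\pi^*(\Omega^1_P(2))\otimes{\textstyle\bigwedge^{p-1}}\bigl(\Omega^1_X(4H)\bigr)
=\pi^*\Omega^1_P\otimes\Omega_X^{p-1}\otimes\cO_X((4p-2)H)
\]
is nef. The exact sequence $\pi^*\Omega^1_P\to\Omega^1_X\to\cG\to0$ and the wedge product give an exact sequence
\[
\cF(H)\to\cE\to({\textstyle\bigwedge^p}\cG)\otimes\cO_X((4p-1)H)\to0 .
\]
Compose the pull-back of the first arrow with $q^*\cE\to\cO(\xi)$, twist by $-H$, and call the result $\varphi$.

A point of $\PP(\cE)$ over $x\in X$ is a one-dimensional quotient of $\cE\otimes\CC(x)$. The map $\varphi$ vanishes at this point if and only if the quotient factors through $\bigwedge^p(\cG\otimes\CC(x))$. By $(*)$ this vector space is zero for $x\notin S$, and is one-dimensional for $x\in S$. So $\varphi$ vanishes exactly on $\sigma(S)$.
\end{proof}

\begin{lem}\label{curves}
If a curve $\Gamma\subset\PP(\cE)$ is not contained in $\sigma(S)$, then $\xi\cdot\Gamma\ge H\cdot\Gamma$ and $\xi\cdot\Gamma>0$.
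\end{lem}

\begin{proof}
Let $\nu:\tilde\Gamma\to\PP(\cE)$ be the normalization of $\Gamma$. By Lemma \ref{map}, the image of $\nu^*\varphi$ is a nonzero subsheaf of $\nu^*\cO(\xi-H)$. It is a line bundle and a quotient of a nef bundle, so its degree is nonnegative. This proves the first inequality. The second follows from it unless $H\cdot\Gamma=0$. In that case $\Gamma$ lies in a fiber of $q$, on which $\xi$ is ample.
\end{proof}

We can now compare $\cE$ with $L$.

\begin{prop}\label{criterion}
Under the assumption $(*)$, the following hold.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item For a real number $t\le1$, the class $\xi-tH$ is nef if and only if $L-tH|_S$ is nef.
\item $\cE$ is strictly nef if and only if $L$ is strictly nef.
\item $\cE$ is ample if and only if $L$ is ample.
\item $\xi$ is big.
\end{enumerate}
\end{prop}

\begin{proof}
In (i), (ii) and (iii), the ``only if'' part follows by restriction to $\sigma(S)$. The ``if'' parts of (i) and (ii) follow from Lemma \ref{curves}, which takes care of all curves not contained in $\sigma(S)$.

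Fix an integer $a>0$ such that $\xi+aH$ is ample. If $L$ is ample, then $L-\varepsilon H|_S$ is nef for some $0<\varepsilon\le1$, so $\xi-\varepsilon H$ is nef by (i). Hence
\[
(a+\varepsilon)\xi=a(\xi-\varepsilon H)+\varepsilon(\xi+aH)
\]
is ample. This proves (iii).

Since $\cF(H)$ is ample, $\Sym^j(\cF(H))\otimes\cO_X(-H)$ is globally generated for some $j>0$. By Lemma \ref{map}, its pull-back to $\PP(\cE)$ has a nonzero map to $\cO(j\xi-H)$. Thus $j\xi-H$ is effective, and $(aj+1)\xi=a(j\xi-H)+(\xi+aH)$ is big.
\end{proof}

\section{Proof of the existence of $\boldsymbol{X}$}

\indent

If $\dim X=n$, then $\bigwedge^{n-p}T_X\cong\Omega_X^p\otimes\cO_X(-K_X)$. So the bundle $\cE$ of \S 1 is an exterior power of $T_X$ provided that $-K_X=(4p-1)H$. The aim of this section is to achieve this together with $(*)$, for a prescribed pair $(S,L)$.

We need two known results. The second one is a special case of Mori's theory of weighted complete intersections.

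\begin{prop}\textbf{\textup{\cite{Mumford}}}\label{quadrics}
Every sufficiently high multiple of an ample line bundle on a projective manifold embeds it as a projectively normal variety cut out by quadrics.
\end{prop}

\begin{prop}\textbf{\textup{\cite[Proposition 3.3, Theorem 3.7]{Mori}}}\label{Mori}
Let $R=\CC[x_0,\dots,x_N,z_1,\dots,z_k]$, with $\deg x_i=1$ and $\deg z_l=4$. Let $X\subset\mathrm{Proj}\,R$ be defined by a regular sequence of homogeneous polynomials. Suppose that $\dim X\ge3$ and that $X$ does not meet $\{x_0=\dots=x_N=0\}$. Then $X$ is connected, and $\Pic(X)\cong\ZZ$ is generated by $\cO_X(1)$.
\end{prop}

We also recall a standard count of dimensions.

\begin{lem}\label{general}
Let $\mathcal V$ be a vector bundle of rank $\rho\ge1$ on a quasi-projective variety $Z$, generated by a finite-dimensional space $W$ of sections. If $b\ge\rho+\dim Z$, then $b$ general elements of $W$ generate $\mathcal V$.
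\end{lem}

\begin{proof}
The $b$-tuples which fail to generate the fiber at a given point have codimension $b-\rho+1>\dim Z$ in $W^{\oplus b}$. So their union over all points of $Z$ is not dense.
\end{proof}

\begin{prop}\label{existence}
Let $S$ be a projective manifold, $L$ a line bundle and $M_0$ an ample line bundle on $S$, and $p\ge5$ an integer. For every sufficiently large $n$ there are integers $N,k$ and an $n$-dimensional projective manifold $X$ in the total space of $\cO_{\PP^N}(4)^{\oplus k}$ with the following properties, in the notation of \textup{\S 1}.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item $\Pic(X)=\ZZ H$ and $-K_X=(4p-1)H$.
\item $X$ contains $S$, and $H|_S$ is a positive multiple of $M_0$.
\item $\dim\cG\otimes\CC(x)<p$ for all $x\in X\setminus S$.
\item $\cG|_S$ is locally free of rank $p$, and $\det(\cG|_S)\otimes\cO_S((4p-1)H)\cong L$.
\end{enumerate}
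\end{prop}

\begin{proof}
Choose a multiple $M$ of $M_0$ so high that the following conditions hold.
\begin{itemize}
\item $M$ embeds $S$ into $\PP^m$ as in Proposition \ref{quadrics}.
\item $A:=M+L$ is very ample.
\item $3M-L$ is globally generated.
\end{itemize}
Put $U:=\CC^{p-1}\oplus H^0(S,A)$ and $k:=\dim U$, so that $k>p$. Evaluation of sections gives an exact sequence
\begin{equation}\label{KQ}
0\to\cK\to U\otimes\cO_S\to\cQ:=\cO_S^{\oplus(p-1)}\oplus A\to0 .
\end{equation}
The bundle $\cK\otimes A$ is the pull-back of $\Omega^1(2)$ under the embedding defined by $|A|$, so it is globally generated. Since $4M=A+(3M-L)$, the bundle $\cK(4M)$ is globally generated as well.\\

\textbf{\underline{The numerical data}}

Put $b:=m+k+1$. The numbers $m,k,b$ do not depend on $n$. Every large integer $n$ can be written as
\[
n=4p-2-3k+7b+5e+4f,\qquad e\in\{0,1,2,3\},\quad f\in\ZZ_{\ge0}.
\]
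We shall use $c:=b+e+f$ equations, of degrees
\[
(d_1,\dots,d_c)=(\underbrace{8,\dots,8}_{b},\underbrace{6,\dots,6}_{e},\underbrace{5,\dots,5}_{f}).
\]
Put $N:=n+c-k$. Then
\begin{equation}\label{index}
N+1+4k-\sum_{a=1}^c d_a=n+3k+1-(7b+5e+4f)=4p-1 .
\end{equation}
As $n\to\infty$ we have $c=n/4+O(1)$. Since $p\ge5$, for all large $n$ we have $n>p$ and
\begin{equation}\label{large}
p(c-k+p)>n,\qquad N-m-c=n-k-m\ge\dim S .
\end{equation}
We fix such an $n$.\\

\textbf{\underline{The equations}}

Let $z_1,\dots,z_k$ be a basis of $U$, let $R$ be the graded ring of Proposition \ref{Mori}, and put $\mathbf P:=\mathrm{Proj}\,R$. The open set $Y\subset\mathbf P$ where some $x_i$ is nonzero is the total space of $\cO_P(4)^{\oplus k}$ over $P=\mathrm{Proj}\,\CC[x]=\PP^N$. It has dimension $N+k=n+c$, and
\[
\Omega_{Y/P}=U\otimes\cO_Y(-4),\qquad K_Y=\cO_Y(-N-1-4k).
\]
Identify $\PP^m$ with $\{x_{m+1}=\dots=x_N=0\}\subset P$, and $P$ with the zero section $\{z=0\}$ of $Y$. In this way $S\subset Y$ and $\cO_Y(1)|_S=M$.

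Let $\mathfrak a\subset R$ be the ideal $(x_{m+1},\dots,x_N)$, and $\Lambda\subset\mathbf P$ its zero set. Then $\dim\Lambda=m+k$, and $\Lambda$ contains both $S$ and $\mathbf P\setminus Y$.

An element $F\in R_8$ decomposes uniquely as
\[
F=F^{(0)}+F^{(1)}+F^{(2)},\qquad F^{(0)}\in\CC[x]_8,\quad F^{(1)}\in U\otimes\CC[x]_4,\quad F^{(2)}\in\Sym^2U .
\]
Restricting the coefficients of $F^{(1)}$ to $S$, we get a section $\lambda(F)$ of $U\otimes\cO_S(4M)$. Define linear subspaces $W_d\subset R_d$ by $W_5:=\mathfrak a_5$, $W_6:=\mathfrak a_6$ and
\[
W_8:=\{F\in R_8\mid F^{(0)}|_S=0,\ \ \lambda(F)\in H^0(S,\cK(4M))\}.
\]
For each $d\in\{5,6,8\}$, the space $W_d$ contains $\mathfrak a_d$, and all its elements vanish on $S$. Let $(F_1,\dots,F_c)$ be a general point of $W:=\bigoplus_{a}W_{d_a}$, and let
\[
X:=\{F_1=\dots=F_c=0\}\subset\mathbf P .
\]

\underline{Claim 1.} As sets, $X\cap\Lambda=S$. In particular $X\subset Y$.\\

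\noindent\textit{Proof of the claim}. The space $W_8$ contains $z_1^2,\dots,z_k^2$ and all forms in $\CC[x]_8$ which vanish on $S$. So it generates the line bundle $\cO_{\mathbf P}(8)$ outside $S$. Since $b=1+\dim\Lambda$, Lemma \ref{general} shows that $F_1,\dots,F_b$ have no common zero on $\Lambda\setminus S$.\\

\underline{Claim 2.} At every point $y\in X\setminus\Lambda$, the scheme $X$ is smooth of dimension $n$, and $\dim\cG\otimes\CC(y)<p$.\\

\noindent\textit{Proof of the claim}. Fix any point $y\in\mathbf P\setminus\Lambda$, and choose $j>m$ with $x_j(y)\ne0$. The space $W_d$ contains $x_j^{d-1}x_i$ and $x_j^{d-4}z_l$ for all $i$ and $l$. On the affine chart $x_j=1$, these are the constant $1$ and all the coordinate functions. So the linear map which sends a point of $W$ to the values and the first derivatives of its $c$ components at $y$ is surjective.

Consider the points of $W$ for which all $F_a$ vanish at $y$. Among them, those for which the full Jacobian matrix at $y$, of size $c\times(n+c)$, has rank less than $c$ form a subset of codimension
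\[
c+(n+1)
\]
in $W$. Those for which the $c\times k$ matrix $(\partial F_a/\partial z_l(y))$ has rank at most $k-p$ form a subset of codimension
\[
c+p(c-k+p).
\]
By (\ref{large}), both numbers exceed $n+c=\dim(\mathbf P\setminus\Lambda)$. Hence a general point of $W$ lies in neither subset for any $y$.

The first statement of the claim now follows from the Jacobian criterion. The second follows from the presentation
\begin{equation}\label{present}
\bigoplus_{a=1}^c\cO_X(-d_a)\xrightarrow{\ (\partial F_a/\partial z_l)\ }U\otimes\cO_X(-4)\longrightarrow\cG\longrightarrow0 .
\end{equation}

\underline{Claim 3.} $X$ is smooth of dimension $n$ at every point of $S$.\\

\noindent\textit{Proof of the claim}. Fix $y\in S$, and choose $i\le m$ with $x_i(y)\ne0$. The space $W_d$ contains $x_i^{d-1}x_j$ for all $j>m$. So, on the chart $x_i=1$, the linear map from $W$ to the space of $c\times(N-m)$ matrices given by
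\[
(F_a)\longmapsto\bigl(\partial F_a/\partial x_j(y)\bigr)_{1\le a\le c,\ m<j\le N}
\]
is surjective. The matrices of rank less than $c$ have codimension $N-m-c+1$, which exceeds $\dim S$ by (\ref{large}). Hence, for a general point of $W$, the rank is $c$ at all points of $S$.\\

\underline{Claim 4.} $\cG|_S\cong\cQ(-4M)$.\\

\noindent\textit{Proof of the claim}. We restrict (\ref{present}) to $S$. For $a>b$, the derivatives $\partial F_a/\partial z_l$ lie in $\mathfrak a$, so they vanish on $S$. For $a\le b$, the vector $(\partial F_a/\partial z_l)_l$ restricts to $\lambda(F_a)$, because $z=0$ on $S$.

The map $\CC[x]_4\to H^0(S,4M)$ is surjective, so $\lambda$ maps $W_8$ onto $H^0(S,\cK(4M))$. The bundle $\cK(4M)$ is globally generated of rank $k-p$, and $b\ge k-p+\dim S$. By Lemma \ref{general}, it is generated by $\lambda(F_1),\dots,\lambda(F_b)$. Thus, on $S$, the image of the first arrow of (\ref{present}) is $\cK(-4M)$, and the claim follows from (\ref{KQ}).\\

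By Claims 1, 2 and 3, $X$ is a smooth projective subscheme of $Y$ of pure dimension $n$, and it contains $S$. Its codimension is $c$, so $F_1,\dots,F_c$ is a regular sequence. By Proposition \ref{Mori}, $X$ is connected and $\Pic(X)=\ZZ H$. The adjunction formula and (\ref{index}) give $-K_X=(4p-1)H$. This proves (i), and (ii) holds since $H|_S=M$. Claims 1 and 2 give (iii). Finally, by Claim 4, $\cG|_S$ is locally free of rank $p$ and
\[
\det(\cG|_S)+(4p-1)M=(A-4pM)+(4p-1)M=A-M=L .
\]
This is (iv).
\end{proof}

\section{Proof of the Main Theorem}

\indent

Putting the two preceding sections together, we obtain the following.

\begin{thm}\label{universal}
Let $S$ be a projective manifold, $L$ a line bundle and $M_0$ an ample line bundle on $S$, and $p\ge5$ an integer. For every sufficiently large $n$ there is a Fano manifold $X\supset S$ of dimension $n$, with $\Pic(X)=\ZZ H$ and $H|_S$ a positive multiple of $M_0$, which has the following properties. Here $\xi$ denotes the tautological class on $\PP(\bigwedge^{n-p}T_X)$.
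\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item $\bigwedge^{n-p}T_X$ is nef \textup{(}resp.\ strictly nef, ample\textup{)} if and only if $L$ is nef \textup{(}resp.\ strictly nef, ample\textup{)}.
\item For a real number $t\le1$, the class $\xi-tH$ is nef if and only if $L-tH|_S$ is nef.
\item $\xi$ is big, and has positive degree on every curve whose image in $X$ is not contained in $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $X$ as in Proposition \ref{existence}. Since $-K_X=(4p-1)H$, it is Fano and
\[
{\textstyle\bigwedge^{n-p}}T_X\cong\Omega_X^p\otimes\cO_X(-K_X)=\cE .
\]
By Proposition \ref{existence} (iii) and (iv), the assumption $(*)$ holds, and the pair $(S,L)$ of \S 1 is the given one. So the assertions follow from Proposition \ref{criterion} and Lemma \ref{curves}.
\end{proof}

\begin{thm}\label{main}
Fix an integer $p\ge5$. For every sufficiently large $n$ there is a Fano manifold $X$ of dimension $n$ with $\Pic(X)\cong\ZZ$ such that $\bigwedge^{n-p}T_X$ is strictly nef but not ample.
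\end{thm}

\begin{proof}
The line bundle $L$ of Theorem \ref{Mumford} is strictly nef, and it is not ample because $L^2=0$. Apply Theorem \ref{universal} (i) to it.
\end{proof}

\begin{rem}
The weights cannot simply be dropped. Suppose that $-K_X=iH$ with $H$ very ample, that $X$ contains a line, and that $\bigwedge^{n-p}T_X$ is strictly nef for some $0<p<n$. Then $-K_X$ has degree at least $p+2$ on every rational curve by \cite[Lemma 2.1]{Gachet}, so $i\ge p+2$. Since $\Omega^p_X((p+1)H)$ is globally generated, $\bigwedge^{n-p}T_X\cong\Omega_X^p(iH)$ is ample.
\end{rem}

On a Fano manifold, the section ring of a nef line bundle is finitely generated, the nefness of a line bundle can be tested on rational curves, and the nef cone is rational polyhedral. Theorem \ref{universal} shows that none of these facts carries over to exterior powers of the tangent bundle.

\begin{thm}
Fix an integer $p\ge5$. For every sufficiently large $n$, each of the following occurs for the bundle $\cE=\bigwedge^{n-p}T_X$ on some Fano manifold $X$ of dimension $n$ whose Picard group is generated by an ample line bundle $H$.
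\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item $\cE$ is nef, and the algebra $\bigoplus_{j\ge0}H^0(X,\Sym^j\cE)$ is not finitely generated.
\item $g^*\cE$ is ample for every nonconstant morphism $g:\PP^1\to X$, but $\cE$ is not nef.
\item $\cE$ is ample, and the number $\sup\{t\mid\xi-tH\text{ is nef}\,\}$ is irrational.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take the manifold in the proof of Theorem \ref{main}. The algebra is the section ring of $\xi$, which is nef and big. If it were finitely generated, $\xi$ would be semiample by \cite[Theorem 2.3.15]{Laz}. A semiample strictly nef line bundle is ample, so this is impossible.

(ii) Apply Theorem \ref{universal} to an elliptic curve $S$ and a line bundle $L$ of negative degree. Then $\cE$ is not nef. The image of $g$ is not contained in $S$, so by Theorem \ref{universal} (iii) every line bundle which is a quotient of $g^*\cE$ has positive degree. As $g^*\cE$ is a direct sum of line bundles, it is ample.

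(iii) Let $S=E\times E$ for an elliptic curve $E$. Let $E_1,E_2$ be fibers of the two projections and $\Delta$ the diagonal, and put $L=E_1+\Delta$ and $M_0=E_1+E_2$. Then
\[
(L-sM_0)^2=2(s^2-3s+1),\qquad (L-sM_0)\cdot M_0=3-2s .
\]
On an abelian surface, a real divisor class is nef if and only if its square and its degree with respect to an ample class are both nonnegative. So $L-sM_0$ is nef if and only if $s\le(3-\sqrt5)/2$. In particular $L$ is ample.

Take $X$ as in Theorem \ref{universal}, and write $H|_S=aM_0$ with a positive integer $a$. Then $\cE$ is ample. Since $(3-\sqrt5)/(2a)<1$, Theorem \ref{universal} (ii) shows that the supremum equals $(3-\sqrt5)/(2a)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CP}
F. Campana, Th. Peternell, Projective manifolds whose tangent bundles are numerically effective, Math. Ann. 289 (1991), 169--187.
\bibitem{CS}
K. Cho, E. Sato, Smooth projective varieties with the ample vector bundle $\bigwedge^2T_X$ in any characteristic, J. Math. Kyoto Univ. 35 (1995), 1--33.
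\bibitem{Fulton}
W. Fulton, Ample vector bundles, Chern classes, and numerical criteria, Invent. Math. 32 (1976), 171--178.
\bibitem{Gachet}
C. Gachet, Positivity of higher exterior powers of the tangent bundle, arXiv:2207.10854.
\bibitem{Ha70}
R. Hartshorne, Ample subvarieties of algebraic varieties, Lecture Notes in Math. 156, Springer-Verlag (1970).
\bibitem{Laz}
R. Lazarsfeld, Positivity in algebraic geometry I, II, Ergeb. Math. Grenzgeb. (3) 48, 49, Springer-Verlag (2004).
\bibitem{LOY}
D. Li, W. Ou, X. Yang, On projective varieties with strictly nef tangent bundles, J. Math. Pures Appl. 128 (2019), 140--151.
\bibitem{Maeda}
H. Maeda, A criterion for a smooth surface to be Del Pezzo, Math. Proc. Cambridge Philos. Soc. 113 (1993), 1--3.
\bibitem{Mori}
S. Mori, On a generalization of complete intersections, J. Math. Kyoto Univ. 15 (1975), 619--646.
\bibitem{Mumford}
D. Mumford, Varieties defined by quadratic equations, in: Questions on algebraic varieties (C.I.M.E., Varenna, 1969), Edizioni Cremonese, Rome (1970), 29--100.
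\bibitem{Serrano}
F. Serrano, Strictly nef divisors and Fano threefolds, J. reine angew. Math. 464 (1995), 187--206.
\bibitem{Watanabe}
K. Watanabe, Positivity of the exterior power of the tangent bundles, arXiv:2208.06735.
\end{thebibliography}
\end{document}
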